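\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\title{The cost of being well supported}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a two-player game with payoffs in $[0,1]$, an \emph{$\epsilon$-well-supported Nash equilibrium} is a pair of mixed strategies in which every pure strategy that is used is within $\epsilon$ of a best response. Let $s(n,\epsilon)$ be the least $s$ such that every game with at most $n$ pure strategies per player has such an equilibrium with both supports of size at most $s$.

Kontogiannis and Spirakis showed that $s(n,\epsilon)=O(\log n)$. Anbalagan, Huang, Lovett, Norin, Vetta and Wu showed that $s(n,\epsilon)$ is unbounded for every $\epsilon<1$. For $\epsilon\ge2/3$, these results leave open every rate of growth up to logarithmic.

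We prove that the growth is always polylogarithmic, with an exponent of order $1-\epsilon$. More precisely, if $k=\lfloor1/(1-\epsilon)\rfloor\ge4$, then
\[
\left(\frac{\log n}{\log\log n}\right)^{1/(2k+145)}\ll s(n,\epsilon)\ll(\log n)^{1/(k-3)},
\]
and the lower bound holds for smaller $k$ as well. The lower bound adapts a sumset construction of Haight and Ruzsa, in the form recently given to it by Kravitz and Pebody.

We also show that, for games with payoffs in $\{0,1\}$, the point at which logarithmic supports cease to be necessary is exactly $\epsilon=1/2$.
\end{abstract}

\section{Introduction}\label{s:introduction}
A \emph{game} is a pair of matrices $R,C$ of the same shape with entries in $[0,1]$. It is \emph{win-lose} if all the entries are $0$ or $1$. The rows and columns are the \emph{pure strategies} of the two players. Given probability distributions $p$ on the rows and $q$ on the columns, the \emph{payoffs} of a row $r$ against $q$ and of a column $c$ against $p$ are respectively
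\[
\sum_{c'}R(r,c')q(c')\qquad\text{and}\qquad\sum_{r'}C(r',c)p(r').
\]
Call a pure strategy \emph{$\epsilon$-good} against a distribution if no pure strategy of the same player has a payoff which is larger by more than $\epsilon$.

The pair $(p,q)$ is an \emph{$\epsilon$-well-supported Nash equilibrium}, or \emph{$\epsilon$-WSNE}, if every row in the support of $p$ is $\epsilon$-good against $q$ and every column in the support of $q$ is $\epsilon$-good against $p$. Its \emph{size} is the cardinality of the larger support. We write $s(n,\epsilon)$ for the least $s$ such that every game with at most $n$ rows and at most $n$ columns has an $\epsilon$-WSNE of size at most $s$. We write $w(n,\epsilon)$ for the same quantity restricted to win-lose games, so that $w(n,\epsilon)\le s(n,\epsilon)$.

Throughout, $0<\epsilon<1$ is fixed, $n$ is large, and
\[
\delta:=1-\epsilon,\qquad k:=\lfloor1/\delta\rfloor.
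\]
The notation $X\ll Y$ means that $X$ is at most a constant multiple of $Y$. Unless we say otherwise, the constant depends only on $\epsilon$. We put $[m]:=\{1,\ldots,m\}$, and for a subset $A$ of an abelian group we write $hA$ for the set of sums of $h$ elements of $A$, with repetition allowed.

Following the sampling arguments of Alth\"ofer~\cite{Althofer} and of Lipton, Markakis and Mehta~\cite{LMM}, Kontogiannis and Spirakis~\cite{KS} proved that $s(n,\epsilon)\ll\log n$. This is the right order for $\epsilon<1/2$, by work of Feder, Nazerzadeh and Saberi~\cite{FNS}. For larger $\epsilon$, Daskalakis, Mehta and Papadimitriou~\cite{DMP} made a conjecture about digraphs which would have implied that bounded supports suffice in win-lose games. Anbalagan, Norin, Savani and Vetta~\cite{ANSV} proved that $w(n,\epsilon)\gg(\log n)^{1/3}$ for $\epsilon<2/3$. The conjecture was then refuted by Anbalagan, Huang, Lovett, Norin, Vetta and Wu, using a theorem of Haight~\cite{Haight} on sumsets.

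\begin{theorem}[\cite{AHLNVW}]
For every $\epsilon<1$, we have $w(n,\epsilon)\to\infty$ as $n\to\infty$.
\end{theorem}

As far as we know, this and the logarithmic upper bound are all that has been proved about the growth of $s(n,\epsilon)$ for $\epsilon\ge2/3$. Is a power of $\log n$ needed for every $\epsilon<1$? If so, is it the first power? We show that the answers are yes and no respectively, and that the exponent has order $1-\epsilon$.

\begin{theorem}\label{t:main}
For every $0<\epsilon<1$,
\[
s(n,\epsilon)\ge w(n,\epsilon)\gg\left(\frac{\log n}{\log\log n}\right)^{1/(2k+145)}.
\]
If $k\ge4$, then
\[
s(n,\epsilon)\ll(\log n)^{1/(k-3)}.
\]
\end{theorem}

For win-lose games the additive constants can be improved.

\begin{theorem}\label{t:win-lose}
If $\epsilon>1/2$, then
\[
w(n,\epsilon)\ll(\log n)^{1/k}.
\]
If $k\in\{1,2,3,4,6\}$ or $k\ge224539$, then
\[
w(n,\epsilon)\gg\left(\frac{\log n}{\log\log n}\right)^{1/(2k-1)}.
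\]
\end{theorem}

For $k=1$ and $k=2$ the lower bound has the exponents $1$ and $1/3$ of~\cite{FNS} and~\cite{ANSV}, although those papers do not lose the factor $\log\log n$. As $\epsilon\to1$, the ratio between our upper and lower exponents tends to $2$. We do not know how to remove this factor.

Borrowing a term from Alon, Bukh and Sudakov~\cite{ABS}, call a subset $A$ of an abelian group $G$ \emph{$\ell$-universal} if for all $x_1,\ldots,x_\ell\in G$ there is some $z\in G$ with $z+x_1,\ldots,z+x_\ell\in A$. Both of our lower bounds rest on the following lemma.

\begin{lemma}\label{l:key}
For every integer $g\ge2$ there is a constant $C_g$ with the following property. For every integer $\ell\ge g$ there are a finite abelian group $G$ and a set $A\subseteq G$ such that:
\begin{itemize}
\item $A$ is $\ell$-universal,
\item $0\notin hA$ for $1\le h\le g$,
\item $\log|G|\le C_g\ell^{g-1}\log\ell$.
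\end{itemize}
\end{lemma}

The new part is the third property. Sets with the first two can be obtained from Haight's theorem, as in~\cite{AHLNVW}. That route uses the theorem with a number of summands which grows with $\ell$, and Ruzsa's proof of the theorem~\cite{Ruzsa} gives a bound of tower type in that number.

Section~\ref{s:construction} contains the proof of Lemma~\ref{l:key}, and Section~\ref{s:games} turns it into the lower bounds. The upper bounds are proved in Section~\ref{s:small}. Section~\ref{s:examples} records some special cases, and a consequence for the digraphs considered in~\cite{DMP,AHLNVW}.

\section{Key construction}\label{s:construction}
Fix an integer $g\ge2$. We start by treating $g$ points at a time, using the method of Haight~\cite{Haight} and Ruzsa~\cite{Ruzsa} as developed by Kravitz~\cite{Kravitz} and Pebody~\cite{Pebody}. The translate $z$ is given by a function of the tuple to be translated. This function is lifted through a tower of groups, with one new coordinate for each possible shape of a sum at the level below. That coordinate controls the sum provided that the lift separates no further tuples, and by the pigeonhole principle this happens at some level. We follow the arrangement of this argument in~\cite[Section 2]{Pebody}.

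Homomorphisms act on tuples entry by entry.

\begin{lemma}\label{l:step}
Let $H$ be a finite abelian group and let $\phi:H^g\to H$ be any function. Then there are a finite abelian group $H'$, a homomorphism $\pi:H'\to H$ and a function $\phi':(H')^g\to H'$ such that:
\begin{itemize}
\item $\pi\circ\phi'=\phi\circ\pi$,
\item if $1\le h\le g$, $i_1,\ldots,i_h\in[g]$ and $x^1,\ldots,x^h\in(H')^g$, and if $\pi$ is injective on the set $\{x^1,\ldots,x^h\}$, then
\[
\sum_{a=1}^h\bigl(\phi'(x^a)+x^a_{i_a}\bigr)\ne0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose a prime $P>g$. Let $T$ be the finite set of sequences
\[
t=\bigl((u^1,i_1),\ldots,(u^h,i_h)\bigr)\qquad(1\le h\le g,\ u^a\in H^g,\ i_a\in[g]).
\]
Put $H'=H\times\Z_P^T$, and let $\pi$ be the projection to $H$. For $x\in(H')^g$, write $x_i(t)$ for the $t$-coordinate of the $i$th entry of $x$.

Define the $H$-component of $\phi'(x)$ to be $\phi(\pi(x))$, which gives the first property. For $t$ as above, put $S(t,x)=\{a\in[h]:u^a=\pi(x)\}$. Define the $t$-coordinate of $\phi'(x)$ to be $0$ if $S(t,x)$ is empty, and otherwise to be
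\[
1-\frac1{|S(t,x)|}\sum_{a\in S(t,x)}x_{i_a}(t).
\]
The division is possible in $\Z_P$ because $|S(t,x)|\le g<P$.

Now take $x^a$ and $i_a$ as in the second property, and let $t$ be the sequence with these $i_a$ and with $u^a=\pi(x^a)$. For each $x\in\{x^1,\ldots,x^h\}$, injectivity gives $S(t,x)=\{a:x^a=x\}$. The terms with $a\in S(t,x)$ therefore contribute exactly $|S(t,x)|$ to the $t$-coordinate of the sum. These sets partition $[h]$, so that coordinate equals $h$, which is non-zero in $\Z_P$.
\end{proof}

\begin{corollary}\label{c:block}
There are a finite abelian group $H$ and a $g$-universal set $B\subseteq H$ such that $0\notin hB$ for $1\le h\le g$.
\end{corollary}

\begin{proof}
Let $H_0$ be the trivial group and $\phi_0$ the zero function. Applying Lemma~\ref{l:step} repeatedly gives groups $H_1,\ldots,H_g$, functions $\phi_r:H_r^g\to H_r$ and homomorphisms $H_{r+1}\to H_r$. Let $\rho_r:H_g\to H_r$ be the composite homomorphism, so that $\rho_r\circ\phi_g=\phi_r\circ\rho_r$. Put $H=H_g$ and
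\[
B=\{\phi_g(x)+x_i:x\in H^g,\ i\in[g]\}.
\]
This set is $g$-universal by its definition.

Let $1\le h\le g$ and consider an element $y=\sum_{a=1}^h(\phi_g(x^a)+x^a_{i_a})$ of $hB$. Let $N_r$ be the number of distinct tuples among $\rho_r(x^1),\ldots,\rho_r(x^h)$. Then
\[
1=N_0\le N_1\le\cdots\le N_g\le g,
\]
so $N_r=N_{r+1}$ for some $r<g$. For this $r$, the map $H_{r+1}\to H_r$ is injective on the set of tuples $\rho_{r+1}(x^a)$. Lemma~\ref{l:step} now gives $\rho_{r+1}(y)\ne0$, and so $y\ne0$.
\end{proof}

The group $H$ is very large, but it does not depend on $\ell$. To translate $\ell$ points we use many copies of it side by side. Each copy serves $g-1$ prescribed points, and its one remaining place is used to serve a fixed proportion of the others.

\begin{proof}[Proof of Lemma~\ref{l:key}]
Take $H$ and $B$ from Corollary~\ref{c:block}. Let $\mathcal I$ be the family of $(g-1)$-element subsets of $[\ell]$, let $D=\lfloor|H|\log\ell\rfloor+1$, and put
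\[
G=H^{\mathcal I\times[D]}.
\]
Then $\log|G|=\binom{\ell}{g-1}D\log|H|$, which gives the third property. Let $A$ be the set of all $y\in G$ satisfying both of the following conditions:
\begin{enumerate}
\item there is an $i\in[\ell]$ such that $y(I,d)\in B$ whenever $i\in I\in\mathcal I$ and $d\in[D]$;
\item for every $I\in\mathcal I$ there is a $d\in[D]$ such that $y(I,d)\in B$.
\end{enumerate}

Suppose $y_1,\ldots,y_h\in A$, where $1\le h\le g$. For each of $y_1,\ldots,y_{h-1}$ choose an index as in condition 1, and choose $I\in\mathcal I$ containing all of these indices. By condition 2 there is a $d$ with $y_h(I,d)\in B$. The $(I,d)$-coordinate of $y_1+\cdots+y_h$ then lies in $hB$, so it is non-zero. Thus $0\notin hA$.

It remains to prove universality. Given $x_1,\ldots,x_\ell\in G$, we define $z\in G$ separately for each $I\in\mathcal I$. Start with $U=[\ell]$, and do the following for $d=1,\ldots,D$ in turn. Choose $v\in H$ such that $x_i(I,d)=v$ for at least $|U|/|H|$ of the indices $i\in U$. Since $B$ is $g$-universal, we can choose $z(I,d)$ so that
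\[
z(I,d)+v\in B\qquad\text{and}\qquad z(I,d)+x_i(I,d)\in B\quad(i\in I).
\]
Then delete from $U$ every $i$ with $x_i(I,d)=v$.

At the end, $|U|\le\ell e^{-D/|H|}<1$, so every index has been deleted. As this holds for every $I$, each $z+x_i$ satisfies condition 2. It also satisfies condition 1, with the index $i$. Hence $z+x_i\in A$ for all $i\in[\ell]$.
\end{proof}

\section{From abelian groups to games}\label{s:games}
Our digraphs have no parallel arcs, but they may have a pair of arcs in opposite directions. All walks and cycles are directed and have positive length.

As in~\cite{ANSV}, we will find a short cycle inside any small equilibrium by a result of Caccetta--H\"aggkvist type. Say that a positive integer $m$ is \emph{sufficient} for $k$ if, for every $N\ge1$, every bipartite digraph with $N$ vertices in each part and all outdegrees greater than $N/(k+1)$ has a cycle of length at most $2m$. We quote two theorems.

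\begin{theorem}[Shen~\cite{Shen}]\label{t:shen}
A loopless digraph with $N$ vertices and minimum outdegree $r\ge1$ has a cycle of length at most $N/r+73$.
\end{theorem}

\begin{theorem}[Seymour and Spirkl~\cite{SS}]\label{t:ss}
If $k\in\{1,2,3,4,6\}$ or $k\ge224539$, then $k$ is sufficient for $k$.
\end{theorem}

\begin{corollary}\label{c:sufficient}
For every $k\ge1$, the integer $k+73$ is sufficient for $k$.
\end{corollary}

\begin{proof}
Take a bipartite digraph as in the definition. Form a digraph on one of its parts, with an arc from $x$ to $x'$ whenever there is a walk of length $2$ from $x$ to $x'$. Its minimum outdegree is greater than $N/(k+1)$. Either it has a loop, or by Theorem~\ref{t:shen} it has a cycle of length less than $k+74$. In both cases the original digraph has a closed walk, and hence a cycle, of length at most $2(k+73)$.
\end{proof}

In view of these results, the next lemma gives the lower bounds in both Theorem~\ref{t:main} and Theorem~\ref{t:win-lose}.

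\begin{lemma}\label{l:lower}
If $m$ is sufficient for $k$, then
\[
w(n,\epsilon)\gg\left(\frac{\log n}{\log\log n}\right)^{1/(2m-1)},
\]
with an implied constant depending only on $m$.
\end{lemma}

\begin{proof}
Put $g=2m$, choose $0<c\le1$ with $C_gc^{g-1}\le1$, and let
\[
\ell=\left\lfloor c\left(\frac{\log n}{\log\log n}\right)^{1/(g-1)}\right\rfloor.
\]
For large $n$ we have $\ell\ge g$ and $\log\ell\le\log\log n$. Hence Lemma~\ref{l:key} supplies $A\subseteq G$ with $|G|\le n$. Consider the win-lose game in which the pure strategies of each player are the elements of $G$, and a player who uses $x$ against $y$ receives $1$ precisely when $y-x\in A$.

Suppose that $(p,q)$ is an $\epsilon$-WSNE of size at most $\ell$. Some $z\in G$ translates the support of $q$ into $A$, and then the row $-z$ has payoff $1$ against $q$. Every row in the support of $p$ therefore has payoff at least $\delta>1/(k+1)$ against $q$. In the same way, every column in the support of $q$ has payoff greater than $1/(k+1)$ against $p$.

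These strict inequalities persist under small changes to $p$ and $q$. So they hold for some distributions $p'$ and $q'$ with the same supports as $p$ and $q$, whose values are all multiples of $1/N$ for some positive integer $N$. Form a bipartite digraph with $Np'(x)$ copies of each row $x$ in one part, and $Nq'(y)$ copies of each column $y$ in the other. Draw an arc from a copy of $u$ to a copy of $v$ in the opposite part whenever $v-u\in A$.

Each part has $N$ vertices and every outdegree exceeds $N/(k+1)$. There is therefore a cycle of some length $h\le2m=g$. The differences along this cycle lie in $A$ and sum to zero, which contradicts $0\notin hA$. Thus $w(n,\epsilon)>\ell$.
\end{proof}

\section{Small supports}\label{s:small}
Daskalakis, Mehta and Papadimitriou~\cite{DMP} observed that in a win-lose game either a short cycle or a small undominated set gives a well-supported equilibrium. The quality of the second kind of equilibrium deteriorates as the set grows, so for fixed $\epsilon$ we need a weighted version in which domination is only approximate. As in~\cite{AHLNVW}, we dominate larger sets by passing from arcs to walks.

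\begin{lemma}\label{l:walks}
Let $j\ge1$ be an integer and let $0<\alpha,\beta<1$. Suppose that $2\alpha<1$ if $j$ is even, and that $\alpha+\beta<1$ if $j$ is odd. Let $\ell$ be a positive integer, and consider a bipartite digraph with non-empty parts $X$ and $Y$, each of size at most $n$, such that:
\begin{itemize}
\item for every distribution on at most $\ell$ points of $Y$, some vertex of $X$ has arcs to a set of mass at least $1-\alpha$,
\item for every distribution on at most $\ell$ points of $X$, some vertex of $Y$ has arcs to a set of mass at least $1-\beta$,
\item there is no closed walk of length $2j$.
\end{itemize}
Then $\ell\ll(\log n)^{1/j}$, with an implied constant depending only on $j$, $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Say that $u$ \emph{reaches} $v$ if there is a walk of length exactly $j$ from $u$ to $v$. Put $(Z,\zeta)=(X,\alpha)$ if $j$ is even, and $(Z,\zeta)=(Y,\beta)$ if $j$ is odd. Thus vertices of $X$ reach only vertices of $Z$, and vertices of $Z$ reach only vertices of $X$. Let
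\[
\gamma=\frac{1-\alpha-\zeta}{4}>0,\qquad\theta=\max(\alpha,\beta),
\]
and fix a positive integer $t$ with $j\theta^t\le\gamma$. We may assume that $\ell\ge t$. Put $b=\lfloor\ell/t\rfloor$ and $M=\ell b^{j-1}$.

We first prove the following two statements.
\begin{enumerate}
\item For every distribution on at most $M$ points of $Z$, some vertex of $X$ reaches a set of mass at least $1-\alpha-\gamma$.
\item For every distribution on at most $M$ points of $X$, some vertex of $Z$ reaches a set of mass at least $1-\zeta-\gamma$.
\end{enumerate}

Consider a measure of total mass at most $1$, supported on at most $\ell b^i$ points of one part, where $i\ge1$. Split its support into at most $b^i$ groups of size at most $\ell$. Within each group, apply the hypothesis $t$ times, each time to the normalised measure on the points which do not yet receive an arc from a chosen vertex. (Stop early if there are no such points.) This gives at most $t$ vertices of the other part, which together have arcs to all but a proportion $\theta^t$ of the mass of the group. Move the mass of each covered point to one chosen vertex with an arc to it, and discard the remaining mass. The new measure is supported on at most $tb^i\le\ell b^{i-1}$ points, and at most $\theta^t$ of the mass has been lost.

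Starting from a distribution on at most $M$ points, do this $j-1$ times. We obtain a measure of mass at least $1-\gamma$ on at most $\ell$ points. All the mass at a vertex $v$ has come from points to which there is a walk of length $j-1$ from $v$ (or from $v$ itself, if $j=1$). Apply the hypothesis once more. If we started in $Z$, we obtain a vertex of $X$ which reaches a set of original mass at least $(1-\alpha)(1-\gamma)$. If we started in $X$, we obtain a vertex of $Z$ which reaches a set of original mass at least $(1-\zeta)(1-\gamma)$. This proves both statements.

Next, apply the minimax theorem to the matrix indexed by $X\times Z$ whose $(x,z)$-entry is $1$ if $x$ reaches $z$, and $0$ otherwise. If its value is at most $1-\alpha-2\gamma$, there is a distribution $\mu$ on $Z$ under which every vertex of $X$ reaches a set of mass at most $1-\alpha-2\gamma$. Otherwise, there is a distribution $\mu$ on $X$ under which every vertex of $Z$ is reached from a set of mass at least $1-\alpha-2\gamma$. As there is no closed walk of length $2j$, it is impossible that $x$ reaches $z$ and $z$ reaches $x$. So in the second case every vertex of $Z$ reaches a set of mass at most
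\[
\alpha+2\gamma=1-\zeta-2\gamma.
\]

In either case, take $M$ independent samples from $\mu$ and form their empirical distribution. By statement 1 or statement 2, whatever the samples are, some vertex in the relevant part reaches a set whose empirical mass exceeds its $\mu$-mass by at least $\gamma$. For a fixed vertex, Hoeffding's inequality shows that this has probability at most $e^{-2\gamma^2M}$. Hence $ne^{-2\gamma^2M}\ge1$, and so
\[
b^j\le M\le\frac{\log n}{2\gamma^2}.
\]
Since $\ell\le2tb$, the lemma follows.
\end{proof}

We state the next lemma so that it covers arbitrary games, where we will take $\sigma=\tau$, as well as win-lose games, where we will take $\sigma=0$ and $\tau=1$.

\begin{lemma}\label{l:upper}
Let $j\ge1$ be an integer, and let $0\le\sigma\le\tau\le1$ satisfy $\sigma<1$ and $\tau\ge j\delta$. Put $\alpha=\delta/(1-\sigma)$, and suppose either that $\alpha\le1/3$, or that $j$ is even and $\alpha<1/2$.

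Then every game with at most $n$ rows and at most $n$ columns, and with no entry strictly between $\sigma$ and $\tau$, has an $\epsilon$-WSNE of size $O((\log n)^{1/j})$. The implied constant depends only on $j$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $\ell\ge j$ be an integer, and suppose that the game has no $\epsilon$-WSNE of size at most $\ell+1$. We must show that $\ell\ll(\log n)^{1/j}$.

Draw an arc from a row $r$ to a column $c$ if $R(r,c)\ge\tau$, and from $c$ to $r$ if $C(r,c)\ge\tau$. We will use two observations. First, a pure strategy with payoff at least $\delta$ is $\epsilon$-good, since no payoff exceeds $1$. Secondly, suppose that a pure strategy has payoff greater than $\epsilon$ against a distribution, and let $\lambda$ be the mass of the set of opposing strategies to which it has no arc. Its payoff is at most $1-\lambda(1-\sigma)$, so
\begin{equation}\label{e:missed}
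\lambda<\alpha.
\end{equation}

There is no closed walk of length $2j$. Indeed, such a walk visits at most $j$ rows and at most $j$ columns. Under the uniform distributions on these two sets, each visited strategy has payoff at least $\tau/j\ge\delta$. This would be an $\epsilon$-WSNE of size at most $j$.

Call a distribution on at most $\ell+1$ pure strategies of one player \emph{defensive} if every pure strategy of the other player has payoff at most $\epsilon$ against it. Every opposing strategy is $\epsilon$-good against a defensive distribution. So the players cannot both have one, as the two together would form an $\epsilon$-WSNE. After exchanging the players if necessary, we may assume that no distribution on the columns is defensive.

Fix any column $c_0$. Let $X$ be the set of all columns, let $Y$ be the set of rows with an arc to $c_0$, and put $\beta=\alpha/(1-\alpha)$. We check the first two hypotheses of Lemma~\ref{l:walks} for the digraph induced on $X\cup Y$.

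Let $\mu$ be a distribution on at most $\ell$ columns. Let $q$ be the distribution obtained from $(1-\alpha)\mu$ by adding mass $\alpha$ at $c_0$. Since $q$ is not defensive, some row has payoff greater than $\epsilon$ against it. By~\eqref{e:missed}, the columns to which this row has no arc have $q$-mass less than $\alpha$. They therefore do not include $c_0$, and they have $\mu$-mass less than $\beta$. So this row belongs to $Y$ and has arcs to a set of $\mu$-mass at least $1-\beta$. In particular, $Y$ is non-empty.

Now let $p$ be a distribution on at most $\ell$ rows of $Y$. Each of these rows has payoff at least $\tau\ge\delta$ against the point mass at $c_0$, so it is $\epsilon$-good. Since $p$ and this point mass do not form an $\epsilon$-WSNE, the column $c_0$ is not $\epsilon$-good against $p$. Some column therefore has payoff greater than $\epsilon$ against $p$. By~\eqref{e:missed}, it has arcs to a set of $p$-mass at least $1-\alpha$.

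Finally, $\alpha<1/2$ gives $\beta<1$. If $j$ is odd, then $\alpha\le1/3$ and so $\alpha+\beta\le5/6$. Lemma~\ref{l:walks} therefore applies and gives the required bound on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound follows from Lemma~\ref{l:lower} and Corollary~\ref{c:sufficient}. For the upper bound, take $j=k-3$ and $\sigma=\tau=j\delta$ in Lemma~\ref{l:upper}. The condition on the entries is then vacuous. Since $k\delta\le1$, we have $1-\sigma\ge3\delta$, and so $\alpha\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:win-lose}]
The lower bound follows from Lemma~\ref{l:lower} and Theorem~\ref{t:ss}. For the upper bound, take $j=k$, $\sigma=0$ and $\tau=1$ in Lemma~\ref{l:upper}, so that $\alpha=\delta<1/2$. Either $k=2$, which is even, or $k\ge3$ and $\alpha\le1/3$.
\end{proof}

\section{Examples}\label{s:examples}
Our first example concerns the range in which the bound of Kontogiannis and Spirakis is sharp. For win-lose games this range ends at $1/2$. For general games it ends somewhere between $1/2$ and $3/4$, and we have not determined where.

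\begin{corollary}
If $\epsilon<1/2$, then $w(n,\epsilon)$ and $s(n,\epsilon)$ both have order $\log n$. On the other hand, $w(n,\epsilon)\ll\sqrt{\log n}$ if $\epsilon>1/2$, and $s(n,\epsilon)\ll\sqrt{\log n}$ if $\epsilon>3/4$.
\end{corollary}

\begin{proof}
The first assertion is known~\cite{FNS,KS}, and we recall the argument for its lower bound. Let $R$ be a uniformly random $n\times n$ matrix of zeros and ones, let $C(r,c)=1-R(r,c)$, and let $\ell=\lfloor\frac12\log_2n\rfloor$. With probability at least $1-2n^\ell e^{-\sqrt n}>0$, each player has a pure strategy with payoff $1$ against any given $\ell$ opposing strategies. For any pair of distributions the two expected payoffs sum to $1$, so some strategy in one of the supports has payoff at most $1/2$. There is thus no $\epsilon$-WSNE of size at most $\ell$.

The bound for $\epsilon>1/2$ follows from Theorem~\ref{t:win-lose}, since $k\ge2$. For $\epsilon>3/4$, apply Lemma~\ref{l:upper} with $j=2$ and $\sigma=\tau=2\delta$, noting that $\alpha=\delta/(1-2\delta)<1/2$.
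\end{proof}

The first range not covered by~\cite{ANSV} is the case $k=3$ of Theorem~\ref{t:win-lose}.

\begin{corollary}
If $2/3\le\epsilon<3/4$, then
\[
\left(\frac{\log n}{\log\log n}\right)^{1/5}\ll w(n,\epsilon)\ll(\log n)^{1/3}.
\]
\end{corollary}

Lastly, let $f(g,\ell)$ be the least order of a non-empty digraph which has no cycle of length at most $g$, and in which every set of at most $\ell$ vertices has a common in-neighbour. The conjecture in~\cite{DMP} was that no such digraph exists for some $g$ and $\ell$, and it was shown in~\cite{AHLNVW} that one always does. We can now say roughly how large the smallest ones are.

\begin{corollary}
For fixed $g\ge2$ and all $\ell\ge g$,
\[
\ell^{\lfloor g/2\rfloor}\ll\log f(g,\ell)\ll\ell^{g-1}\log\ell,
\]
with implied constants depending only on $g$.
\end{corollary}

\begin{proof}
For the upper bound, take $A\subseteq G$ from Lemma~\ref{l:key} and draw an arc from $x$ to $y$ whenever $y-x\in A$.

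For the lower bound, take any such digraph, and let $X$ and $Y$ be two copies of its vertex set. For each arc from $u$ to $v$, draw an arc from each copy of $u$ to the copy of $v$ in the opposite part. Put $j=\lfloor g/2\rfloor$. A closed walk of length $2j$ would give a cycle of length at most $g$ in the original digraph. So Lemma~\ref{l:walks} applies with $\alpha=\beta=1/3$.
\end{proof}

\section*{AI}
This paper, including its proofs, was written by Claude, an AI model.

\end{document}
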